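\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tM}{\widetilde{M}}

\title{The minimum of a branching random walk\\ with exponential steps: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a branching random walk in which the displacement of the $i$th child is $\operatorname{Gamma}(i)$ distributed, with arbitrary dependence among siblings. Addario-Berry and Ford showed that the minimal position in generation $n$ has median $n/e+(3/2e)\log n+O(1)$. We give a short, self-contained proof. Both bounds come from one first moment estimate, which is proved by counting cyclic shifts. The exponential tail bounds of Addario-Berry and Ford follow as well.
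\end{abstract}

\section{Introduction}

In a branching random walk, a population descends from one particle at the origin, and each particle scatters its children at random offsets from its own position. Different families are independent and have the same law. Within a family, the offsets may depend on one another.

We label generation $k$ by $T_k=\N^k$, so that the root is the empty word and the children of a node $v$ are the words $vi$, $i\in\N$. Every node $v$ carries an independent copy $\mathbf X^v$ of a random vector $\mathbf X=(X_1,X_2,\ldots)$, and positions are given by $S(\varnothing)=0$ and $S(vi)=S(v)+X_i^v$. We are interested in
\[
M_n=\inf_{v\in T_n}S(v)\qquad\text{and its median}\qquad
\tM_n=\sup\bigl\{x:\P\{M_n<x\}<1/2\bigr\}.
\]
The linear growth of $M_n$ was established by Hammersley, Kingman and Biggins \cite{Ham,Kin,Big}. A logarithmic second term was found by Bramson \cite{Bra} for branching Brownian motion, and by Addario-Berry and Reed \cite{AR} and Hu and Shi \cite{HS} for branching random walks. A\"id\'ekon \cite{Aid} proved that the centered minimum converges in law.

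Following \cite{AF}, we say that $\mathbf X$ has \emph{exponential steps} if each $X_i$ has the $\operatorname{Gamma}(i)$ density $x^{i-1}e^{-x}/(i-1)!$ on $(0,\infty)$. Nothing is assumed about the joint law. Our purpose is to give a simple proof of the main theorem of Addario-Berry and Ford \cite{AF}.

\begin{theorem}\label{T1}
Uniformly over $n\ge1$ and over all $\mathbf X$ with exponential steps,
\[
\tM_n=\frac ne+\frac3{2e}\log n+O(1).
\]
\end{theorem}

With a few more lines, the argument also gives their tail bounds.

\begin{theorem}\label{T2}
Let $c_1<e$ and $c_2<1$. Uniformly over $n\ge1$, $x\ge0$ and all $\mathbf X$ with exponential steps,
\[
\P\{M_n\le\tM_n-x\}\ll_{c_1}e^{-c_1x},\qquad
\P\{M_n\ge\tM_n+x\}\ll_{c_2}e^{-c_2x}.
\]
In particular, $\E M_n=\tM_n+O(1)$.
\end{theorem}

Here $f\ll g$, $g\gg f$ and $f=O(g)$ are synonyms, and the implied constant depends only on the parameters shown as subscripts.

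Two examples motivate these results. When the $X_i$ are the points of a rate one Poisson process, the theorems determine the expected height of a random recursive tree to within $O(1)$; see \cite[Corollary 1.3]{AF}. When the $e^{-X_i}$ are the pieces in uniform stick breaking, one obtains the Poisson--Dirichlet walk, which Ford, Konyagin and Luca \cite{FKL} use to model Pratt trees.

Several simplified treatments of the logarithmic term are known. That of A\"id\'ekon and Shi \cite{AS} has error $o(\log n)$. An error $O(1)$ is reached by Roberts \cite{Rob} for branching Brownian motion, and by Bramson, Ding and Zeitouni \cite{BDZ} and Mallein \cite{Mal} for branching random walks. Mallein's hypotheses admit the walks considered here, with constants that may depend on the law. These three papers all exclude exceptionally extreme particles by means of a logarithmically curved barrier, and so need ballot estimates for curves. The proof in \cite{AF} instead rests on three estimates for conditioned paths, followed by a case analysis for each bound.

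We need neither curves nor cases. Subtract a suitable linear drift, and call a path \emph{rising} if it is essentially lowest at its start, and \emph{falling} if it is essentially lowest at its end. Lemma~\ref{key} bounds a weighted count of the paths of either kind. It is used twice.
\begin{itemize}
\item Any path, cut at its lowest point, is a falling path followed by a rising one. Together with Jensen's inequality, this gives the lower bound.
\item A path that is both rising and falling, cut anywhere, is a rising path followed by a falling one. This controls the second moment needed for the upper bound.
\end{itemize}
The only outside tools are Stirling's formula and the inequalities of Markov, Jensen and Cauchy--Schwarz.

The ingredients have precedents. A second moment with a straight barrier appears in \cite{Rob} and \cite[Lemma 2.7]{BDZ}, and our upper bound has the same outline. Its first moment comes from the cycle lemma of Dvoretzky and Motzkin \cite{DM}, as in \cite{McD,AR,AF}, and its last step is a standard amplification \cite{McD,FKL}. De Ambroggio and Roberts \cite{DR} obtain ballot upper bounds for integer-valued walks by counting cyclic shifts. Extra steps are attached to a walk to move a barrier there and in \cite{AR,AF}. Cutting at a minimum is classical in fluctuation theory and is used in \cite{Aid}, while fractional moments are used in \cite{HS}. What we have not seen elsewhere is the lower bound argument of Section~\ref{lower}, and the resulting reduction of both bounds to one elementary estimate.

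Section~\ref{notation} fixes notation and Section~\ref{basic} contains some routine calculations. The main estimate is in Section~\ref{paths}. The two halves of Theorem~\ref{T1} occupy Sections~\ref{lower} and~\ref{upper}, and Theorem~\ref{T2} is deduced in Section~\ref{tails}.

\section{Notation}\label{notation}

Fix $n\ge1$ and put
\[
m_n=\frac ne+\frac3{2e}\log n,\qquad
\rho=(n+1)^{3/(2n)},\qquad
\lambda=\frac\rho e,\qquad
a_k=\frac{\rho^k}{(k+1)^{3/2}}\quad(0\le k\le n).
\]
Since $n+1\le2^n$, we have $1<\rho\le2^{3/2}$. Also $\rho=1+\frac{3}{2n}\log(n+1)+O(n^{-2}\log^2(n+1))$. Hence
\begin{equation}\label{lambda}
\lambda<4/3\qquad\text{and}\qquad\lambda n=m_n+O(1).
\end{equation}
For $v\in T_k$, let $Y(v)=S(v)/\lambda-k$. The \emph{path} of $v$ is the sequence $\mathbf Y(v)$ of the $k+1$ values of $Y$ from the root to $v$. A sequence $(y_0,\ldots,y_k)$ is called
\[
\text{\emph{rising} if }\ \min_i y_i\ge y_0-\tfrac14,\qquad
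\text{\emph{falling} if }\ \min_i y_i\ge y_k-\tfrac14 .
\]
No monotonicity is implied, and a sequence can be both. A node is rising or falling if its path is. Given $0<\eps<1$, define
\[
R_k=\sum_{\substack{v\in T_k\\ v\text{ rising}}}e^{-(1+\eps)Y(v)},\qquad
F_k=\sum_{\substack{v\in T_k\\ v\text{ falling}}}e^{-(1-\eps)Y(v)} .
\]
We write $R_k^u$ and $F_k^u$ for the same sums formed in the subtree of a node $u$, with $u$ as root and origin and with $\lambda$ unchanged. They are distributed as $R_k$ and $F_k$, and depend only on the vectors carried by $u$ and its descendants.

Finally, $W_0=0,W_1,W_2,\ldots$ is a random walk whose steps have density $e^{-(x+1)}$ on $(-1,\infty)$, and $\E[\xi;A]$ means $\E[\xi\mathbf 1_A]$.

\section{Some preliminary calculations}\label{basic}

We begin with the standard many-to-one formula, which is especially transparent here.

\begin{lemma}\label{mto}
For $k\ge0$ and measurable $\Phi\ge0$,
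\[
\E\sum_{v\in T_k}\Phi(\mathbf Y(v))=\rho^k\,\E\bigl[e^{W_k}\Phi(W_0,\ldots,W_k)\bigr].
\]
\end{lemma}

\begin{proof}
The densities of the $X_i$ add up to $1$ on $(0,\infty)$, so those of the $X_i/\lambda-1$ add up to $\lambda$ on $(-1,\infty)$. The $k$ steps in the path of a fixed node are independent. Their joint densities, summed over $v\in T_k$, therefore give
\[
\lambda^k=\rho^ke^{x_1+\cdots+x_k}\prod_{i=1}^ke^{-(x_i+1)}\qquad\text{on }(-1,\infty)^k.\qedhere
\]
\end{proof}

For $k\ge1$, the density of $W_k$ is $g_k(x)=(k+x)^{k-1}e^{-k-x}/(k-1)!$ on $[-k,\infty)$. It is largest at $x=-1$, and is at least $g_k(0)/e$ on $[0,1]$. By Stirling's formula,
\begin{equation}\label{density}
g_k(x)\ll k^{-1/2}\quad\text{for all }x,\qquad g_k(x)\gg k^{-1/2}\quad\text{for }0\le x\le1.
\end{equation}

\begin{lemma}\label{ak}
We have $a_k\le1$ for $0\le k\le n$. Moreover, for $2/3<\gamma\le1$,
\[
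\sum_{k=0}^na_k\,a_{n-k}^\gamma\ll_\gamma1.
\]
\end{lemma}

\begin{proof}
As a function of $k$, $\log a_k$ is convex and vanishes at $0$ and $n$. Thus $a_k\le1$, and
\[
a_k\,a_{n-k}^\gamma\le(a_ka_{n-k})^\gamma
=\Bigl(\frac{n+1}{(k+1)(n-k+1)}\Bigr)^{3\gamma/2}
\le\Bigl(\frac1{k+1}+\frac1{n-k+1}\Bigr)^{3\gamma/2}.
\]
The sum is bounded because $3\gamma/2>1$.
\end{proof}

\section{Rising and falling paths}\label{paths}

The next lemma is a two-sided form of the cycle lemma.

\begin{lemma}\label{cycle}
Let $Z_0=0,Z_1,\ldots$ be a random walk with i.i.d.\ real steps. For $m\ge1$ and measurable $\phi\ge0$,
\begin{align}
\E\bigl[\phi(Z_m);\,Z_1,\ldots,Z_m\ge0\bigr]&\ge\frac1m\,\E\bigl[\phi(Z_m);\,Z_m\ge0\bigr],\label{cyc1}\\
\E\bigl[\phi(Z_m);\,Z_1,\ldots,Z_m\ge\tfrac14\bigr]&\le\frac4m\,\E\bigl[Z_m\phi(Z_m);\,Z_m\ge0\bigr].\label{cyc2}
\end{align}
\end{lemma}

\begin{proof}
Arrange the first $m$ steps on a circle. The $m$ cyclic shifts have the same law and the same total $Z_m$. It is therefore enough to show that, when $Z_m\ge0$, at least one shift has all its partial sums nonnegative, and at most $4Z_m$ shifts have all their (nonempty) partial sums at least $\frac14$.

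For the first claim, choose $j$ minimizing $Z_j$ over $0\le j\le m$, and start just after step $j$. Each partial sum has the form $Z_i-Z_j$ or $Z_m+Z_i-Z_j$, and so is nonnegative.

For the second, suppose that $r\ge1$ shifts qualify. Their starting points cut the circle into $r$ arcs. Each arc is an initial segment of a qualifying shift, so its sum is at least $\frac14$. Hence $Z_m\ge r/4$.
\end{proof}

We can now prove the estimate on which both bounds rest.

\begin{lemma}\label{key}
For $0<\eps<1$ and $0\le k\le n$, we have $\E R_k\ll_\eps a_k$ and $\E F_k\ll_\eps a_k$.
\end{lemma}

\begin{proof}
By Lemma~\ref{mto}, each of the two expectations has the form $\rho^kq$, where
\[
q=\E\bigl[e^{-\eps Z_k};\,Z_0,\ldots,Z_k\ge-\tfrac14\bigr].
\]
For $R_k$ we take $Z=W$. For $F_k$ we take $Z=-W$, since $(W_{k-i}-W_k)_{0\le i\le k}$ has the law of $(-W_i)_{0\le i\le k}$. For either sign, $p=\P\{\frac12\le Z_1\le1\}$ is a positive absolute constant.

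A walk that makes one step in $[\frac12,1]$ and then follows a rising path of $k$ steps is at height at least $\frac14$ at times $1,\ldots,k+1$. Using this, then \eqref{cyc2}, then \eqref{density}, we obtain
\begin{align*}
pe^{-\eps}q&\le\E\bigl[e^{-\eps Z_{k+1}};\,Z_1,\ldots,Z_{k+1}\ge\tfrac14\bigr]\\
&\le\frac4{k+1}\,\E\bigl[Z_{k+1}e^{-\eps Z_{k+1}};\,Z_{k+1}\ge0\bigr]
\ll\frac1{(k+1)^{3/2}}\int_0^\infty ze^{-\eps z}\,dz.\qedhere
\end{align*}
\end{proof}

\section{The lower bound in Theorem \ref{T1}}\label{lower}

Let $0<\eps<1/5$, so that $\gamma=(1-\eps)/(1+\eps)$ lies in $(2/3,1)$. Given $v\in T_n$, let $u$ be a node minimizing $Y$ on the line of descent from the root to $v$, endpoints included. Say $u\in T_k$. Then $u$ is falling and the path from $u$ to $v$ is rising, so
\[
e^{-(1-\eps)Y(v)}=e^{-(1-\eps)Y(u)}\bigl(e^{-(1+\eps)(Y(v)-Y(u))}\bigr)^\gamma
\le e^{-(1-\eps)Y(u)}\,(R^u_{n-k})^\gamma .
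\]
Consequently,
\[
e^{(1-\eps)(n-M_n/\lambda)}=\sup_{v\in T_n}e^{-(1-\eps)Y(v)}
\le\sum_{k=0}^n\ \sum_{\substack{u\in T_k\\u\text{ falling}}}e^{-(1-\eps)Y(u)}\,(R^u_{n-k})^\gamma .
\]
For each fixed $u$, the variable $R^u_{n-k}$ is independent of the path of $u$. Jensen's inequality and Lemmas~\ref{key} and~\ref{ak} now give
\[
\E\,e^{(1-\eps)(n-M_n/\lambda)}\le\sum_{k=0}^n\E F_k\,(\E R_{n-k})^\gamma
\ll_\eps\sum_{k=0}^na_k\,a_{n-k}^\gamma\ll_\eps1 .
\]
By Markov's inequality,
\begin{equation}\label{left}
\P\{M_n\le\lambda n-x\}\ll_\eps e^{-(1-\eps)x/\lambda}\qquad(x\ge0).
\end{equation}
Take $\eps=1/6$. By \eqref{lambda}, this probability is below $1/2$ once $x$ is a large enough absolute constant, and so $\tM_n\ge m_n-O(1)$.

\begin{remark}
The power $\gamma$ does the work of the curved barrier. A node far below the line of slope $\lambda$ is rare, but it has many low descendants, and a plain first moment counts them all. Raising their contribution to a power $\gamma<1$ discounts such clusters. We can afford this because $k^{-3\gamma/2}$ remains summable for $\gamma>2/3$.
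\end{remark}

\section{The upper bound in Theorem \ref{T1}}\label{upper}

Now take $\eps=1/3$, so that the weights in $R_k$ and $F_k$ are $e^{-4Y/3}$ and $e^{-2Y/3}$. Call $v\in T_n$ \emph{good} if it is both rising and falling, and let $N$ be the number of good nodes. A good node has $Y(v)\le\frac14$, because it is falling and its path starts at $0$.

A nonnegative path from $0$ to a point of $[0,\frac14]$ is both rising and falling. Hence Lemma~\ref{mto}, \eqref{cyc1} and \eqref{density} give
\begin{equation}\label{first}
\E N\ge\rho^n\,\P\{W_1,\ldots,W_n\ge0,\ W_n\le\tfrac14\}
\ge\frac{(n+1)^{3/2}}n\,\P\{0\le W_n\le\tfrac14\}\gg1 .
\end{equation}

Next, let $v\ne v'$ be good. Let $u\in T_k$ be their last common ancestor, and suppose that they lie in the subtrees of $ui$ and $uj$, respectively, where $i\ne j$. Then $u$ is rising, while the paths from $ui$ to $v$ and from $uj$ to $v'$ are falling. Since $Y(ui)=Y(u)+X_i^u/\lambda-1$ and $\lambda<4/3$,
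\[
1\ll e^{-2Y(v)/3}\ll e^{-2Y(u)/3}\,e^{-X^u_i/2}\,e^{-2(Y(v)-Y(ui))/3},
\]
and likewise for $v'$. Multiplying these two bounds and summing over all pairs yields
\[
N(N-1)\ll\sum_{k=0}^{n-1}\ \sum_{\substack{u\in T_k\\u\text{ rising}}}e^{-4Y(u)/3}
\sum_{i\ne j}e^{-(X_i^u+X_j^u)/2}\,F^{ui}_{n-k-1}\,F^{uj}_{n-k-1}.
\]
For fixed $u$ and $i\ne j$, the path of $u$, the vector $\mathbf X^u$ and the last two factors are mutually independent. Whatever the dependence among siblings, the Cauchy--Schwarz inequality gives
\[
\E\,e^{-(X_i+X_j)/2}\le\bigl(\E e^{-X_i}\,\E e^{-X_j}\bigr)^{1/2}=2^{-(i+j)/2},
\]
which is summable over $i$ and $j$. Also $a_{n-k-1}^2\le a_{n-k-1}\le2^{3/2}a_{n-k}$. So, by Lemmas~\ref{key} and~\ref{ak},
\[
\E[N(N-1)]\ll\sum_{k=0}^{n-1}\E R_k\,(\E F_{n-k-1})^2\ll\sum_{k=0}^{n-1}a_k\,a_{n-k}\ll1 .
\]
As $N^2\le1+2N(N-1)$, we have $\E N^2\ll1$. By \eqref{first}, then, $\P\{N>0\}\ge(\E N)^2/\E N^2\gg1$. If $N>0$, then $M_n\le\lambda(n+\frac14)$. In view of \eqref{lambda}, there are absolute constants $C,\delta>0$ such that
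\begin{equation}\label{positive}
\P\{M_n\le m_n+C\}\ge\delta\qquad\text{for every }n\ge1.
\end{equation}

It remains to raise this probability above $1/2$. Let $K\in\N$, and consider the $K^2$ nodes $ij\in T_2$ with $i,j\le K$. For $n\ge3$, their subtrees supply $K^2$ independent copies of $M_{n-2}$. If $M_n>m_n+C+x$, then either some $S(ij)$ exceeds $x$, or all of these copies exceed $m_n+C\ge m_{n-2}+C$. By \eqref{positive},
\begin{equation}\label{right}
\P\{M_n>m_n+C+x\}\le e^{-\delta K^2}+\sum_{i,j\le K}\P\{S(ij)>x\}\qquad(x\ge0).
\end{equation}
This also holds for $n\le2$, since then $M_n\le S(11)$. The law of $S(ij)$ is $\operatorname{Gamma}(i+j)$ for every $\mathbf X$ with exponential steps. Choosing first $K$ and then $x$ to be large absolute constants makes the right side of \eqref{right} less than $1/2$. Thus $\tM_n\le m_n+O(1)$, and Theorem~\ref{T1} is proved.\qed

\section{Proof of Theorem \ref{T2}}\label{tails}

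We may assume that $c_1,c_2>0$. By Theorem~\ref{T1} and \eqref{lambda}, the numbers $\tM_n$, $\lambda n$ and $m_n+C$ differ by $O(1)$. Passing from one centering to another therefore affects only the implied constants.

For the left tail, choose $\eps\in(0,1/5)$ with $(1-\eps)e>c_1$. Since $\lambda\to1/e$ as $n\to\infty$, the bound follows from \eqref{left} for all $n\ge n_0(c_1)$. For smaller $n$ it is trivial, because $M_n\ge0$ and $\tM_n\ll_{c_1}1$.

For the right tail, fix $\theta\in(c_2,1)$. Markov's inequality gives $\P\{S(ij)>x\}\le(1-\theta)^{-(i+j)}e^{-\theta x}$. For $x\ge1$, we apply \eqref{right} with $K=\lceil\sqrt{x/\delta}\,\rceil$ and find that
\[
\P\{M_n>m_n+C+x\}\le e^{-x}+K^2(1-\theta)^{-2K}e^{-\theta x}\ll_{c_2}e^{-c_2x}.
\]
Integrating the two tail bounds gives $\E M_n=\tM_n+O(1)$.\qed

\end{document}
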